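\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\ensuremath{\mathsf{P}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W[1]}}}
\newcommand{\Wtwo}{\ensuremath{\mathsf{W[2]}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{\sffamily #1}}

\title{Short Proofs for Dominating Set in Geometric Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of two theorems of de Berg, Kisfaludi-Bak and Woeginger.
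\begin{itemize}
\item On the line, they classified Dominating Set for translates of a fixed
pattern of points and intervals. We obtain both polynomial cases from one lemma.
In the \NP-complete case, we replace their reduction from Planar 3-SAT by a
subdivision argument that uses a single local operation.
\item In any fixed dimension, they placed Dominating Set in \Wone{} for
semi-algebraic objects of constant complexity. We replace their cell
decompositions by one inclusion--exclusion identity. The argument shows more
generally that Hitting Set is in \Wone{} when the VC-dimension is bounded.
\end{itemize}
\end{abstract}

\section{Introduction}

A set $D$ of vertices \emph{dominates} a graph $G$ if it meets the closed
neighborhood $N[u]$ of every vertex $u$. We write $\gamma(G)$ for the least size
of such a set. The dominating set problem is to decide whether
$\gamma(G)\le k$; with parameter $k$ it is \Wtwo-complete~\cite{FG}.

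The problem can become easier when the vertices are geometric objects and
adjacency means intersection. Chang~\cite{Chang} solved it in polynomial time on
interval graphs. On unit disk graphs, Clark, Colbourn and Johnson~\cite{CCJ}
proved \NP-completeness and Marx~\cite{Marx} proved \Wone-hardness. De Berg,
Kisfaludi-Bak and Woeginger~\cite{BKW} then obtained the two general theorems
stated below. Our comparisons refer to the arXiv version of their paper.

\mypara{Our contribution.}
We prove both theorems in full, by shorter arguments.

A \emph{pattern} is a nonempty set $Q\subseteq\R$ made of finitely many points and
finitely many closed intervals of positive length. For a fixed pattern, an
instance of \textsc{$Q$-Intersection Dominating Set} consists of numbers
$x_1,\dots,x_n$ and an integer $k$, and the graph in question is the intersection
graph of $x_1+Q,\dots,x_n+Q$. As in~\cite{BKW}, all numbers come from a fixed real
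field of finite degree over $\mathbb{Q}$, so arithmetic and comparisons take
polynomial time. A \emph{distance ratio} of $Q$ is a quotient $|p-q|/|p'-q'|$ with
$p,q,p',q'\in Q$ and $p'\ne q'$.

\begin{theorem}[\cite{BKW}]\label{thm:line}
For a fixed pattern $Q$, \textsc{$Q$-Intersection Dominating Set} is
\begin{enumerate}[label=(\roman*)]
\item in \PP, if $Q$ contains an interval;
\item in \PP, if $Q$ is finite and all its distance ratios are rational;
\item \NP-complete and in \FPT, if $Q$ is finite and has an irrational distance
ratio.
\end{enumerate}
\end{theorem}

The longest part of the original proof is the hardness in (iii). It encodes
Planar 3-SAT in the triangular grid by means of variable cycles, ears, literal
paths, and separate modifications for sharp angles and for positive and negative
literals. We encode no formula. Instead we draw a subdivision of a planar graph,
as Clark, Colbourn and Johnson~\cite{CCJ} did in the square grid. The new point is
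that one operation, a \emph{detour}, both removes unwanted adjacencies and corrects
path lengths, in the square and the triangular grid alike. From~\cite{BKW} we keep
the idea of finding a grid among the translates, the exchange argument and dynamic
program behind (i), and the use of bounded degree for membership in \FPT.

A \emph{$t$-parameterized family of semi-algebraic sets} consists of the sets
$S(a)=\{x\in\R^d:\Phi(a,x)\}$ for $a\in\R^t$, where $\Phi$ is a fixed Boolean
combination of polynomial inequalities in $(a,x)$ with integer coefficients.
Disks, balls and triangles are examples.

\begin{theorem}[\cite{BKW}]\label{thm:semi}
For every fixed $t$-parameterized family $\cF$ of semi-algebraic sets, dominating
set on intersection graphs of members of $\cF$ is in \Wone.
\end{theorem}

Like~\cite{BKW}, we guess a solution and verify it by counting with precomputed
tables. Their tables are indexed by the cells of all possible cylindrical
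algebraic decompositions. Ours are indexed by small sets of vertices, and the
algorithm looks only at the graph. The identity we use is a counting form of the
degree reduction in the linear-algebraic proofs of the Sauer--Shelah lemma by
Gurvits~\cite{Gurvits} and Smolensky~\cite{Smolensky}; see Goaoc et
al.~\cite{Goaoc} for other work on short inclusion--exclusion formulas. We are not
aware of an earlier use of this identity to prove membership in \Wone. The
two-dimensional hardness results of~\cite{BKW} are not treated here.

\section{1-dimensional patterns}

Put $\Delta=\{p-q:p,q\in Q\}$. We identify the translate $x+Q$ with the number
$x$, so that
\[
  \text{two vertices $x$ and $y$ are adjacent}\quad\Longleftrightarrow\quad x-y\in\Delta .
\]
If $Q$ is unbounded, then the graph is complete. We may therefore assume that the
\emph{span} $w=\max\Delta$ is finite. The three parts of Theorem~\ref{thm:line}
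follow from Lemmas~\ref{lem:poly}, \ref{lem:hard} and~\ref{lem:fpt}.

\begin{lemma}\label{lem:poly}
In cases (i) and (ii), the problem can be solved in polynomial time.
\end{lemma}

Both cases are instances of the following statement about graphs.

\begin{lemma}\label{lem:layers}
Fix an integer $c$. Let $G$ be an $n$-vertex graph, given with a partition of its
vertices into nonempty layers $V_1,\dots,V_m$. Suppose that each layer is a union
of at most $c$ cliques, and that there are no edges between $V_i$ and $V_j$ when
$|i-j|\ge2$. Then $\gamma(G)$ can be computed in $n^{5c+O(1)}$ time.
\end{lemma}

\begin{proof}
Set $V_i=\emptyset$ for $i\notin\{1,\dots,m\}$, and let
$W_i=V_{i-1}\cup V_i\cup V_{i+1}$. A subset of $W_i$ dominates only vertices of
$V_{i-2}\cup\dots\cup V_{i+2}$, and these five layers can be dominated by taking one
vertex from each of their cliques. Hence a minimum dominating set has at most $5c$
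vertices in every $W_i$.

Build a digraph as follows. For $1\le i\le m$ and all $A\subseteq V_{i-1}$,
$B\subseteq V_i$, $C\subseteq V_{i+1}$ such that $A\cup B\cup C$ has size at most
$5c$ and dominates $V_i$, add an arc of length $|B|$ from $(i-1,A,B)$ to $(i,B,C)$.
The paths from first coordinate $0$ to first coordinate $m$ correspond exactly to
the dominating sets $D$ with $|D\cap W_i|\le5c$ for all $i$, and the length of the
path is $|D|$. So we only need a shortest path in a digraph with $n^{5c+O(1)}$
arcs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
We may treat each connected component separately. Form layers from left to right:
if $s_i$ is the leftmost remaining vertex, let $V_i$ consist of all vertices in
$[s_i,s_i+w]$. For $j\ge i+2$, the interval $[s_{i+1},s_{i+1}+w]$ lies strictly
between $V_i$ and $V_j$, so no edge joins these layers.

If $Q$ contains an interval of length $\ell>0$, then
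$[-\ell,\ell]\subseteq\Delta$, and each layer is a union of at most
$\lceil w/\ell\rceil$ cliques. In case (ii), rescale so that $\Delta\subseteq\Z$.
By connectivity all vertices differ by integers, so a layer occupies at most $w+1$
positions, and the vertices at one position form a clique. In both cases
Lemma~\ref{lem:layers} applies with a constant $c$.
\end{proof}

\begin{lemma}\label{lem:hard}
In case (iii), the problem is \NP-complete.
\end{lemma}

We use two classical results.
\begin{itemize}
\item Dominating set is \NP-hard on planar graphs of maximum degree
three~\cite[problem GT2]{GJ}; a proof is also given in~\cite[Lemma~12]{Kunz}.
\item Every planar graph of maximum degree at most four has an \emph{orthogonal
drawing} in a grid of polynomial size, computable in polynomial
time~\cite{Valiant,TT}. In such a drawing the vertices are distinct points of
$\Z^2$, and the edges are internally disjoint paths along the grid lines.
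\end{itemize}
The \emph{square grid} is the graph on $\Z^2$ that joins points differing by
$\pm(1,0)$ or $\pm(0,1)$. The \emph{triangular grid} also joins points differing by
$\pm(1,-1)$. We first find one of these grids among the translates of $Q$.

\begin{lemma}\label{lem:grid}
In case (iii), rescale so that $w=1$. There is an irrational $v\in\Delta$ such
that the translates $(i+jv)+Q$, indexed by $(i,j)\in\Z^2$, have the square grid or
the triangular grid as their intersection graph.
\end{lemma}

\begin{proof}
The finite set $\Delta=-\Delta\subseteq[-1,1]$ contains $1$ and an irrational
number. Choose an irrational $v\in\Delta$ with $0<v<1$ for which the group
$\Z+v\Z$ is minimal under inclusion. Suppose that $i+jv\in\Delta$ with $j\ne0$.
This number is irrational, and together with $1$ it generates $\Z+jv\Z$, so
minimality forces $j=\pm1$. Since $|i+jv|\le1$, we get
\[
  \{0,\pm1,\pm v\}\ \subseteq\ \Delta\cap(\Z+v\Z)\ \subseteq\ \{0,\pm1,\pm v,\pm(1-v)\}.
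\]
The map $(i,j)\mapsto i+jv$ is injective. Thus the graph is the triangular grid if
$1-v\in\Delta$, and the square grid otherwise.
\end{proof}

\begin{remark}
Both outcomes occur. For $x=\sqrt2/10$, the pattern $\{0,x,1\}$ gives the
triangular grid, while $\{0,x,1-x,1\}$ gives the square grid. For the second
pattern the lattice chosen in~\cite{BKW} is also a square grid, although only the
triangular case is discussed there.
\end{remark}

\begin{lemma}\label{lem:draw}
Let $\Gamma$ be either grid, and let $G$ be a planar graph of maximum degree at
most three. In polynomial time one can find $X\subseteq\Z^2$ such that the induced
subgraph $\Gamma[X]$ is a subdivision of $G$ in which the number of new vertices on
each edge is divisible by three.
\end{lemma}

\begin{proof}
Take an orthogonal drawing of $G$ and scale it by $15$. Call the points of
$(15\Z)^2$ \emph{nodes}. The edges of the drawing are made of \emph{segments} of
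length $15$ between nodes, and at most three segments meet at a node. Let $X$ be
the set of integer points of the drawing. It is the vertex set of a subdivision
$H$ of $G$, which is a subgraph of $\Gamma$. A \emph{chord} is an edge of
$\Gamma[X]$ that is not in $H$.

We first locate the chords. If two points of $X$ differ by $(1,0)$ or $(0,1)$, then
one of them is interior to a segment that contains both, so they do not form a
chord. Suppose that $(x+1,y)$ and $(x,y+1)$ are in $X$. Each has a coordinate
divisible by $15$, so $(x,y)$ or $(x+1,y+1)$ is a node. Hence chords occur only in
the triangular grid, and each joins $c+(1,0)$ to $c+(0,1)$, or $c-(1,0)$ to
$c-(0,1)$, for some node $c$. Having both chords at $c$ would require four
segments, so each node has at most one.

Now let $p$ be a subdivision vertex whose neighbors in $H$ are $p\pm(1,0)$, and
suppose that the \emph{box} $p+([-2,2]\times[-2,-1])$ contains no point of $X$. A
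\emph{detour} at $p$ replaces $p$ by the path
\[
\begin{array}{ll}
p+(-1,-1),\quad p+(0,-1),\quad p+(1,-1) & \text{in the square grid,}\\[2pt]
p+(0,-1),\quad p+(1,-1) & \text{in the triangular grid;}
\end{array}
\]
see Figure~\ref{fig:detour}. Every grid neighbor of a new point lies in the box or
is one of $p$ and $p\pm(1,0)$. Only the first new point is adjacent to $p-(1,0)$,
and only the last one to $p+(1,0)$. So a detour creates no chord and destroys any
chord at $p$. It lengthens the path by two in the square grid and by one in the
triangular grid. The maps $(x,y)\mapsto(-x,-y)$ and $(x,y)\mapsto(y,x)$ are
automorphisms of both grids, and they give detours on either side of horizontal and
vertical paths. We make detours in two rounds.
\begin{enumerate}
\item \emph{Remove the chords.} Consider a node $c$ with a chord. By the two
symmetries we may assume that the chord joins $c+(1,0)$ to $c+(0,1)$ and that no
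segment leaves $c$ downwards. Make a detour at $c+(1,0)$, below the path.
\item \emph{Correct the lengths.} For each edge of $G$, choose one of its segments
and consider the two points that trisect it. Make detours at zero, one or two of
them, so that the number of subdivision vertices on this edge becomes divisible by
three. This is possible since all detours add the same amount, one or two.
\end{enumerate}
Each box used is disjoint from the original drawing. Any two of the points at which
we make detours have $\ell_\infty$-distance at least $4$. A detour changes $X$ only
within distance $1$ of its point, and its box lies within distance $2$. Hence the
detours do not interfere with one another, and at the end $H=\Gamma[X]$ is as
required.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.65]
\begin{scope}
  \draw[gray!35] (-3,-2) grid (3,2);
  \draw[dashed] (-1,0)--(1,0);
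  \draw[very thick] (-3,0)--(-1,0)--(-1,-1)--(1,-1)--(1,0)--(3,0);
  \foreach \x/\y in {-3/0,-2/0,-1/0,-1/-1,0/-1,1/-1,1/0,2/0,3/0}
    \fill (\x,\y) circle (3.5pt);
  \draw[fill=white] (0,0) circle (3.5pt) node[above right] {$p$};
\end{scope}
\begin{scope}[xshift=9cm]
  \begin{scope}
    \clip (-3,-2) rectangle (3,2);
    \foreach \s in {-4,...,4} \draw[gray!35] (\s-2,2)--(\s+2,-2);
  \end{scope}
  \draw[gray!35] (-3,-2) grid (3,2);
  \draw[dashed] (-1,0)--(1,0) (0,0)--(-1,1);
  \draw[very thick] (-3,0)--(-1,0)--(0,-1)--(1,-1)--(1,0)--(3,0) (-1,0)--(-1,2);
  \foreach \x/\y in {-3/0,-2/0,-1/0,0/-1,1/-1,1/0,2/0,3/0,-1/1,-1/2}
    \fill (\x,\y) circle (3.5pt);
  \draw[fill=white] (0,0) circle (3.5pt) node[above right] {$p$};
  \node[below left] at (-1,0) {$c$};
\end{scope}
\end{tikzpicture}
\caption{A detour at $p$ in each grid. The dashed edges disappear; on the right
one of them is a chord.}
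\label{fig:detour}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Membership in \NP{} is clear. For hardness we recall a folklore fact: if $G'$
arises from $G$ by replacing an edge $uu'$ with a path $u,a,b,c,u'$, then
$\gamma(G')=\gamma(G)+1$.

Indeed, a dominating set of $G$ extends to one of $G'$ by adding $c$ if it contains
$u$, adding $a$ if it contains $u'$ but not $u$, and adding $b$ otherwise.
Conversely, a dominating set of $G'$ meets $\{a,b,c\}$. If it contains two or more
of these vertices, replace them by $u$. If it contains exactly one, delete that
vertex. Deleting $b$ affects no vertex of $G$. If we delete $a$, then $u'$ is in the
set because $c$ was dominated, and $u'$ dominates $u$ in $G$; the case of $c$ is
symmetric. In each case we obtain a smaller set that dominates $G$.

Now take $v$ and the grid $\Gamma$ from Lemma~\ref{lem:grid}. Given a planar graph
$G$ of maximum degree three, compute $X$ by Lemma~\ref{lem:draw}. The translates
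$(i+jv)+Q$ with $(i,j)\in X$ have intersection graph $\Gamma[X]$, and repeated use of
the fact above gives
\[
  \gamma(\Gamma[X])=\gamma(G)+\frac{|X|-|V(G)|}{3}.
\]
This is a polynomial-time reduction.
\end{proof}

\begin{lemma}\label{lem:fpt}
If $Q$ is finite, then the problem is in \FPT.
\end{lemma}

\begin{proof}
Equal translates have equal closed neighborhoods, so we keep one copy of each. Then
every vertex dominates at most $|\Delta|$ vertices. Reject if more than $k|\Delta|$
vertices remain, and otherwise try all subsets.
\end{proof}

\section{Higher dimensional shapes: containment in \Wone}

We derive Theorem~\ref{thm:semi} from a statement without geometry. Let $\cE$ be a
list of subsets of a finite set $V$. \textsc{Hitting Set} asks whether some set of
at most $k$ elements meets every member of $\cE$; dominating set is the special case
in which $\cE$ lists the closed neighborhoods. A set $T\subseteq V$ is
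\emph{shattered} if each of its subsets has the form $E\cap T$ with $E\in\cE$. The
\emph{VC-dimension} is the largest size of a shattered set.

As in~\cite{BKW}, we rely on the machine characterization of \Wone.

\begin{theorem}[\cite{CFG,FG}]\label{thm:ram}
A parameterized problem lies in \Wone{} if and only if it is decided by a
nondeterministic RAM program with the following property, for some computable
functions $f,g$ and some polynomial $p$. On every run with input size $N$ and
parameter $k$, the number of steps, the register indices and the stored numbers are
at most $f(k)p(N)$, and all nondeterministic steps occur within the last $g(k)$
steps. A nondeterministic step guesses a natural number bounded by the content of a
register.
\end{theorem}

\begin{theorem}\label{thm:vc}
For every fixed $r$, \textsc{Hitting Set} on set systems of VC-dimension at most
$r$ is in \Wone.
\end{theorem}

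\begin{proof}
For $S\subseteq V$, let $z(S)$ be the number of members of $\cE$ disjoint from $S$.
We are looking for a set $D$ with $z(D)=0$, and we may assume that $k\le|V|$ and
insist on $|D|=k$.

Suppose that $|S|>r$, and pick any $T\subseteq S$ of size $r+1$. As $T$ is not
shattered, there is a set $B=B(T)\subseteq T$ such that no $E\in\cE$ has
$E\cap T=B$. In particular, no $E$ has $E\cap S=B$. Since $z(S\setminus C)$ counts the
members with $E\cap S\subseteq C$, inclusion--exclusion gives
$\sum_{C\subseteq B}(-1)^{|B\setminus C|}z(S\setminus C)=0$, that is,
\begin{equation}\label{eq:rec}
  z(S)=\sum_{\emptyset\ne C\subseteq B}(-1)^{|C|+1}\,z(S\setminus C).
\end{equation}
The right-hand side involves only proper subsets of $S$.

The program first tabulates $z(S)$ for all $S$ of size at most $r$, and a choice of
$B(T)$ for all $T$ of size $r+1$. This takes polynomial time. It then guesses $k$
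distinct elements, forming a set $D$, and computes $z(S)$ for all $S\subseteq D$ in
order of increasing size. It uses the first table if $|S|\le r$, and the second table
together with~\eqref{eq:rec} otherwise. It accepts if $z(D)=0$.

With the tables stored as tries, a lookup takes $O(r+1)$ steps. So the number of
steps from the first guess onwards is bounded by a computable function of $k$.
Adding the positive and negative terms of~\eqref{eq:rec} separately keeps all counts
between $0$ and $2^{r+1}|\cE|$. Theorem~\ref{thm:ram} now applies.
\end{proof}

It remains to recall why semi-algebraic objects give bounded VC-dimension. This is
a standard consequence of two facts~\cite{BPR}. First, a projection of a
semi-algebraic set is semi-algebraic (Tarski--Seidenberg). Second, $M$ real
polynomials of bounded degree in a fixed number $t$ of variables take only $O(M^t)$
different sign vectors in $\{-,0,+\}^M$.

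\begin{proof}[Proof of Theorem~\ref{thm:semi}]
By the first fact, whether $S(a)$ meets $S(b)$ is determined by the signs of fixed
polynomials $p_1(a,b),\dots,p_s(a,b)$. In particular, the graph can be computed from
the parameters in polynomial time. Let $T$ be a set of $m$ vertices, with parameters
$a_1,\dots,a_m$. For a vertex $u\notin T$ with parameter $b$, the set $N[u]\cap T$ is
determined by the signs of the $ms$ polynomials $p_j(a_i,\cdot)$ at $b$. By the
second fact, the closed neighborhoods cut out at most $O(m^t)+m$ subsets of $T$. This
is less than $2^m$ once $m$ exceeds a constant that depends only on $\cF$. So the
closed neighborhoods have bounded VC-dimension, and Theorem~\ref{thm:vc} applies.
\end{proof}

\begin{remark}
Theorem~\ref{thm:vc} has two further consequences. Bringmann, Kozma, Moran and
Narayanaswamy~\cite{BKMN} proved that \textsc{Hitting Set} is \Wone-hard for
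VC-dimension two, and asked whether it is \Wtwo-hard for some bounded VC-dimension.
It is not, unless $\Wone=\Wtwo$.

Also, the conclusion of~\cite{BKW} asks whether dominating set for $n$ translates of
a regular $n$-gon is in \Wone. For translates of a planar convex body $P$, the closed
neighborhoods are cut out of the set of translation vectors by translates of the
convex body $P-P$. The translates of a planar convex body have VC-dimension at most
three~\cite{NT}. Hence, with the graph as input, the problem is in \Wone{} even when
$P$ depends on the instance.
\end{remark}

\section{Conclusion}

The classification on the line needs only a layering into few cliques and a
subdivision of a planar graph. Containment in \Wone{} needs only bounded
VC-dimension. Our arguments do not separate \FPT{} from \Wone-hardness in the
following two cases, which were raised in~\cite{BKW}:
\begin{itemize}
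\item a pattern of two unit intervals whose distance is part of the input;
\item a planar pattern formed by two disjoint perpendicular unit segments.
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{BPR}
S.~Basu, R.~Pollack, and M.-F.~Roy.
\emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem{BKW}
M.~de Berg, S.~Kisfaludi-Bak, and G.~Woeginger.
The dominating set problem in geometric intersection graphs.
arXiv:1709.05182; \emph{IPEC 2017}, LIPIcs 89, 14:1--14:12.
Journal version: The complexity of Dominating Set in geometric intersection graphs,
\emph{Theoret. Comput. Sci.} 769:18--31, 2019.

\bibitem{BKMN}
K.~Bringmann, L.~Kozma, S.~Moran, and N.~S.~Narayanaswamy.
Hitting Set for hypergraphs of low VC-dimension.
\emph{ESA 2016}; arXiv:1512.00481.

\bibitem{Chang}
M.-S.~Chang.
Efficient algorithms for the domination problems on interval and circular-arc graphs.
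\emph{SIAM J. Comput.} 27:1671--1694, 1998.

\bibitem{CFG}
Y.~Chen, J.~Flum, and M.~Grohe.
Machine-based methods in parameterized complexity theory.
\emph{Theoret. Comput. Sci.} 339:167--199, 2005.

\bibitem{CCJ}
B.~N.~Clark, C.~J.~Colbourn, and D.~S.~Johnson.
Unit disk graphs. \emph{Discrete Math.} 86:165--177, 1990.

\bibitem{FG}
J.~Flum and M.~Grohe.
\emph{Parameterized Complexity Theory}. Springer, 2006.

\bibitem{GJ}
M.~R.~Garey and D.~S.~Johnson.
\emph{Computers and Intractability}. Freeman, 1979.

\bibitem{Goaoc}
X.~Goaoc, J.~Matou\v{s}ek, P.~Pat\'ak, Z.~Safernov\'a, and M.~Tancer.
Simplifying inclusion-exclusion formulas. arXiv:1207.2591.

\bibitem{Gurvits}
L.~Gurvits.
Linear algebraic proofs of VC-dimension based inequalities.
\emph{EuroCOLT 1997}, 238--250.

\bibitem{Kunz}
P.~Kunz, T.~Fluschnik, R.~Niedermeier, and M.~Renken.
Most classic problems remain NP-hard on relative neighborhood graphs and their
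relatives. arXiv:2107.04321.

\bibitem{Marx}
D.~Marx.
Parameterized complexity of independence and domination on geometric graphs.
\emph{IWPEC 2006}, 154--165.

\bibitem{NT}
M.~Nasz\'odi and S.~Taschuk.
On the transversal number and VC-dimension of families of positive homothets of a
convex body. \emph{Discrete Math.} 310:77--82, 2010.

\bibitem{Smolensky}
R.~Smolensky.
Well-known bound for the VC-dimension made easy.
\emph{Comput. Complexity} 6:299--300, 1997.

\bibitem{TT}
R.~Tamassia and I.~G.~Tollis.
Planar grid embedding in linear time.
\emph{IEEE Trans. Circuits Syst.} 36:1230--1234, 1989.

\bibitem{Valiant}
L.~G.~Valiant.
Universality considerations in VLSI circuits.
\emph{IEEE Trans. Comput.} 30:135--140, 1981.

\end{thebibliography}
\end{document}
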